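\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\check{K}}
\newcommand{\ha}{\hat{\alpha}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator*{\LIM}{LIM}

\title{Differential Equivariant $K$-Theory and Eta Invariants\\ for Infinite Discrete Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

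\begin{document}

\maketitle

\begin{abstract}
Ortiz conjectured that, for a finite group acting on an odd-dimensional spin manifold, the pushforward to the differential equivariant $K$-theory of a point is the reduced eta invariant. We extend both sides of this formula to proper cocompact actions of arbitrary discrete groups, and we prove that they are equal. The formula holds over every Banach completion of the group algebra, with no hypothesis on the group or on the spectrum of the Dirac operator. It follows from a differential refinement of the odd Mishchenko--Fomenko index theorem, which we prove for closed orbifolds and for coefficients in any Banach algebra.
\end{abstract}

\section{Introduction}

On an even-dimensional spin manifold, the index of a twisted Dirac operator is a pushforward in $K$-theory, so it can be found without solving the Dirac equation. Differential $K$-theory \cite{HS}, whose classes remember connections as well as bundles, plays the same role for the eta invariant \cite{APS} in odd dimensions. Ortiz \cite{O} developed this theory for a finite group $\Gamma$. By embedding a closed odd-dimensional Riemannian spin $\Gamma$-manifold $X$ in a representation, he constructed a pushforward
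\[
\wp_\Gamma:\cK^0_\Gamma(X)\longrightarrow (R(\Gamma)\otimes\R)/R(\Gamma).
\]
He conjectured that, if $\check{x}$ is the class of an equivariant bundle $V$ with unitary connection, then
\begin{equation}\label{eq:main}
\wp_\Gamma(\check{x})=\xi_\Gamma(D_V),
\end{equation}
where $\xi_\Gamma$ is the equivariant reduced eta invariant. He proved this when $(X,V)$ bounds, when the action is free and, following Klonoff \cite{Kl}, when $\Gamma$ is trivial.

Later work on this formula concerns compact groups. Freed and Lott \cite{FL} proved it for families when the group is trivial. Bunke and Schick \cite{BS} and Liu \cite{L1} constructed analytic pushforwards for actions with finite stabilizers, and Liu and Ma \cite{LM} treated circle actions. Liu's embedding formula for equivariant eta forms \cite{L2} provides, for compact groups, the main analytic ingredient of the method of Freed and Lott. Ortiz's conjecture follows from our theorem, but we do not regard the finite case as the new part.

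In this paper, $\Gamma$ is \emph{any} discrete group, acting properly and cocompactly on $X$. If $\Gamma$ is infinite, neither side of (\ref{eq:main}) makes sense as it stands. On the left, $X$ does not embed in a finite-dimensional orthogonal representation. On the right, one has the $L^2$-eta invariant of Cheeger and Gromov \cite{CG} and Lott's delocalized eta invariants \cite{Lo}, but the integrals defining the latter can diverge \cite{PS}. Their convergence is usually obtained from assumptions on the spectrum of $D_V$ and the growth of $\Gamma$ (cf.\ \cite{CWXY}). Moreover, $D_V$ now has an index in $K_1$ of the group algebra, and this index prevents the eta invariant from being a class function modulo a lattice. For example, if $\Z$ acts on $\R$, then the exponentiated eta invariant at the character $z$ is $\pm z$, which has no continuous logarithm.

Let $A$ be a unital Banach algebra with a homomorphism $\Gamma\to A^\times$, such as $\ell^1\Gamma$ or the full or reduced $C^*$-algebra. Write $\bar A=A/\overline{[A,A]}$. We replace Ortiz's torus by a group $\cK^{-1}(\pt;A)$ which lies in an exact sequence
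\[
0\longrightarrow \bar A/\Tr K_0(A)\longrightarrow \cK^{-1}(\pt;A)\longrightarrow K_1(A)\longrightarrow 0 .
\]
For $\Gamma$ finite and $A=\C\Gamma$, it is $(R(\Gamma)\otimes\C)/R(\Gamma)$. We define $\wp_\Gamma(\check{x})$ in this group by embeddings, Thom classes and Chern--Simons forms. We define $\xi_\Gamma(D_V)$ in it from the Dirac operator. Our main result, Theorem~\ref{thm:main}, implies the following.
\begin{quote}
\emph{Formula (\ref{eq:main}) holds in $\cK^{-1}(\pt;A)$ for every discrete group $\Gamma$, every proper cocompact odd-dimensional Riemannian spin$^c$ $\Gamma$-manifold $X$, every equivariant bundle $V$ with invariant connection, and every $A$.}
\end{quote}
The operator need not be invertible, its index need not vanish, and the connection need not be unitary. In fact we prove the formula for every bundle of finitely generated projective $A$-modules with connection over a closed spin$^c$ orbifold. For manifolds and $C^*$-algebras, its image in $K_1(A)$ is the odd case of the Mishchenko--Fomenko theorem \cite{MF}. As far as we know, the differential refinement is new even in that case.

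Concretely, $\wp_\Gamma(\check{x})$ is represented by a single invertible matrix over $\ell^1\Gamma$. Its determinant in each finite-dimensional unitary representation is the corresponding exponentiated eta invariant. If $D_V$ is self-adjoint and invertible, the same matrix determines the $L^2$-eta invariant modulo traces of idempotents. For groups of subexponential growth it then determines the delocalized eta invariants in the same sense. The theorem has no analogue of this form for the group $\R$ (Remark~\ref{rem:R}).

Several of our tools come from earlier work. The group $\cK^{-1}(\pt;A)$ is built from the determinant of de la Harpe and Skandalis \cite{HSk}, and its exact sequence is a version of Thomsen's \cite{Th}. Xie and Yu \cite{XY} read delocalized eta invariants of invertible operators as determinants along a path of unitaries, and we use the same path. The $\ell^1$-index is studied in \cite{WXY}, and $K$-theoretic descriptions of relative eta invariants of flat bundles are given in \cite{AAS} and \cite{W}. Our proof follows the plan of Atiyah and Singer \cite{AS}, with an adiabatic limit \cite{BC} in the multiplicative step. We evaluate this limit by a variant of Gilkey's invariant-theoretic argument (cf.\ \cite{ABP}).

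The paper is arranged as follows. Section 2 defines the differential $K$-theory groups and Section 3 the pushforward. In Section 4 we define the eta invariant and state the theorem, which is proved in Section 5. Section 6 draws the consequences for finite and infinite groups.

\section{Differential Equivariant $K$-Theory}

Throughout, $A$ is a complex unital Banach algebra, $\bar A$ is its quotient by the closed span of the commutators, and $I=[0,1]$.

\subsection{Preliminaries}

By an $A$-module we mean a finitely generated projective right module $P$. It has a trace $\Tr:\End_A(P)\to\bar A$. A continuous unital homomorphism $B\to\End_A(P)$ turns $B$-modules into $A$-modules and induces a map $\bar B\to\bar A$. We call this a \emph{change of coefficients}. All our constructions commute with changes of coefficients.

For a piecewise smooth path $u_s$ in $\GL_N(A)$, put
\[
\Delta(u_\bullet)=\frac1{2\pi i}\int_0^1\Tr(u_s^{-1}\dot u_s)\,ds\in\bar A .
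\]
The form $\Tr(u^{-1}du)$ is closed, and $\Delta$ is additive under pointwise products. By Bott periodicity, the values of $\Delta$ on loops in $\GL(A)=\bigcup_N\GL_N(A)$ form the group $\Tr K_0(A)$ \cite{HSk}.

Orbifolds are smooth, have isotropy groups of bounded order, and need not be effective. We use charts $[O/G]$, where $O$ is a ball in an orthogonal representation of a finite group $G$. The inertia orbifold $\Lambda M$ has charts $[\bigsqcup_gO^g/G]$, and in such a chart $\int_{\Lambda M}$ means $|G|^{-1}\sum_g\int_{O^g}$.

By \cite[Theorem 1.1]{P}, every such orbifold $M$ carries a Hermitian vector bundle $\mathcal R$ whose fibers are nonzero multiples of the regular representations of the isotropy groups. For proper cocompact quotients this is due to L\"uck and Oliver \cite[Corollary 2.7]{LO}.

An \emph{$A$-bundle} is a smooth bundle of $A$-modules. In a chart it is a product $O\times P$, with $G$ acting on $P$. Since $P$ is equivariantly a summand of some $\C[G]^N\otimes A$, a partition of unity shows that every $A$-bundle over a closed orbifold is a summand of some $\mathcal R^N\otimes A$. Connections on $A$-bundles are $A$-linear and otherwise arbitrary. If $E$ has a connection with curvature $\Omega$, its Chern form is the closed $\bar A$-valued form on $\Lambda M$ given on $O^g$ by
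\[
\ch_g(E)=\Tr\left(g\exp\left(\tfrac{i}{2\pi}\Omega\right)\right).
\]
All invariants are extended to graded bundles $E=E^+\oplus E^-$ by taking differences.

We write $K^\bullet_c(M;A)$ for the $K$-theory of the Banach algebra of continuous sections of $\End(\mathcal R)\otimes A$ that vanish at infinity. In degree zero it has the usual description by graded $A$-bundles with an isomorphism $E^+\to E^-$ off a compact set (cf.\ \cite[Chapter II]{Ka}).

\subsection{Main definitions}

\begin{defn}
The abelian group $\cK^{-1}(\pt;A)$ is generated by symbols $[u]$, for $u\in\GL(A)$, and $a(z)$, for $z\in\bar A$. The relations are that $u\mapsto[u]$ and $a$ are homomorphisms, and that
\[
[u_1]-[u_0]=a(\Delta(u_\bullet))
\]
for every piecewise smooth path.
\end{defn}

The pairs $(u_1,-\Delta(u_\bullet))$ with $u_0=1$ form a normal subgroup of $\GL(A)\times\bar A$. It contains $(e,0)$ for each elementary matrix $e$, hence all commutators. Our group is the quotient by this subgroup, and so we have the exact sequence
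\begin{equation}\label{eq:point}
0\longrightarrow \bar A/\Tr K_0(A)\stackrel{a}{\longrightarrow}\cK^{-1}(\pt;A)\longrightarrow K_1(A)\longrightarrow0 .
\end{equation}
Every element has the form $[u]$, because $a(\Tr b)=[e^{2\pi ib}]$. An automorphism $h$ of an $A$-module has a class $[h]=[h\oplus1]$. For $A=\C$ the group is $\C/\Z$, and $[u]=\frac1{2\pi i}\log\det u$.

The subgroup $\Tr K_0(A)$ need not be closed. We shall take limits by means of the next lemma.

\begin{lem}\label{lem:limit}
Let $A$ be separable, and let $y\in\cK^{-1}(\pt;A)$. Suppose that $y=a(z(t))$ for all small $t>0$, where $z$ is continuous and $z(t)\to0$ as $t\to0$. Then $y=0$.
\end{lem}

\begin{proof}
The values of $z$ lie in one coset of the countable group $\Tr K_0(A)$. A countable connected metric space is a point, so $z$ is constant, hence zero.
\end{proof}

The data in each of our arguments are described by countably many continuous matrix-valued functions on second countable spaces. They therefore come from a separable subalgebra by a change of coefficients. We may thus assume that $A$ is separable whenever we use Lemma~\ref{lem:limit}.

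A \emph{cycle} $x$ on an orbifold $M$ consists of a compact set $C$, a graded $A$-bundle $E$ with connection over an open neighborhood $O$ of $C$, and a parallel isomorphism $\sigma:E^+\to E^-$ over $O\setminus C$. Its Chern form $\ch(x)=\ch(E)$ has compact support in $\Lambda M$.

\begin{defn}\label{defn:K}
The abelian group $\cK^0_c(M;A)$ is generated by the cycles and by symbols $a(\eta)$, for $\eta\in\Omega_c^{\mathrm{odd}}(\Lambda M;\bar A)/d\Omega_c^{\mathrm{even}}(\Lambda M;\bar A)$. The relations are the following.
\begin{enumerate}
\item The map $a$ is additive, and the class of a direct sum of cycles is the sum of their classes.
\item Shrinking $O$ or enlarging $C$ does not change the class of a cycle.
\item If $x$ is a cycle defined on $I\times O$, with compact set $I\times C$, then $x_1-x_0=a\left(\int_I\ch(x)\right)$.
\end{enumerate}
\end{defn}

Open embeddings induce maps of these groups, by extension by zero. Dividing by the forms forgets the connections, so the sequence
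\begin{equation}\label{eq:exact}
\Omega_c^{\mathrm{odd}}(\Lambda M;\bar A)\stackrel{a}{\longrightarrow}\cK^0_c(M;A)\longrightarrow K^0_c(M;A)\longrightarrow0
\end{equation}
is exact. If $M$ is closed we drop the subscript $c$. Every class is then of the form $[E]+a(\eta)$, where $E$ is defined on all of $M$.

\subsection{Special cases}\label{sec:special}

Let a discrete group $\Gamma$ act properly and cocompactly on a manifold $X$, and fix a homomorphism $\Gamma\to A^\times$. Write $\langle g\rangle$ for the image of $g$ in $\bar A$. The closed orbifold $M=[X/\Gamma]$ carries the flat $A$-bundle $\mathcal L=[(X\times A)/\Gamma]$.

Let $(V,\nabla,\eta)$ be a triple as in the geometric model of \cite[\S3.3]{O}. Thus $V$ is an equivariant vector bundle, $\nabla$ is an invariant connection, and $\eta=(\eta_g)$ is an invariant odd form on $\bigsqcup_gX^g$. Since $\ch_g(V\otimes\mathcal L)=\ch_g(V)\langle g\rangle$, the assignment
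\begin{equation}\label{eq:mish}
(V,\nabla,\eta)\longmapsto[V\otimes\mathcal L]+a\big((\eta_g\langle g\rangle)_g\big)\in\cK^0(M;A)
\end{equation}
respects the relations of that model.

If $\Gamma$ is finite, then $A=\C\Gamma$ is a sum of matrix algebras. By (\ref{eq:point}), the map $\varphi\mapsto a\left(|\Gamma|^{-1}\sum_g\varphi(g)\langle g\rangle\right)$ on class functions gives
\begin{equation}\label{eq:finite}
(R(\Gamma)\otimes\C)/R(\Gamma)\cong\cK^{-1}(\pt;\C\Gamma).
\end{equation}
This group contains Ortiz's torus. For general $\Gamma$ and $A=\ell^1\Gamma$, the space $\bar A$ consists of the summable functions on the set of conjugacy classes.

\section{Pushforward}

Since $X$ cannot in general be embedded in a representation, we work with the quotient orbifold. We first make its isotropy groups abelian, then make them constant, and then remove them. What remains is a manifold, which can be embedded in the usual way.

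\subsection{Representatives for characteristic classes}\label{sec:char}

A \emph{geometry} $\fs$ on an odd-dimensional orbifold $M$ is a Euclidean spin$^c$ bundle $T$ with spin$^c$ connection, together with an isomorphism $TM\cong T$. It is \emph{Riemannian} if it induces the Levi-Civita connection on $TM$. A Riemannian geometry and an $A$-bundle $E$ with connection determine a Dirac operator $D_E$ on $S_M\otimes E$, where $S_M$ is the spinor bundle. On the circle, $D_E=-i\nabla_{\partial/\partial x}$.

A \emph{path of geometries} $\tau$ is a Euclidean spin$^c$ bundle with connection over $I\times M$, identified with the pullback of $TM$. Geometries with isomorphic spin$^c$ structures are joined by a path. Given $\fs$, let $\fs'$ be the Riemannian geometry with the same $T$ and the same connection on the determinant line. We write $\tau_\fs$ for the linear path from $\fs'$ to $\fs$.

For a spin$^c$ bundle of even rank with connection, let $\ha_g$ be the Chern--Weil form that appears in the equivariant index formula
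\[
\operatorname{ind}_g(D^+_V)=\int_{Y^g}\ha_g(TY)\wedge\ch_g(V)
\]
of \cite[\S6.4]{BGV}. For $T$ of odd rank, put $\ha_g(T)=\ha_g(\R\oplus T)$. Here we use the convention in which the positive Dirac operator on $\R\times M$ is $\partial_s-D$. We obtain closed even forms $\ha(\fs)$ on $\Lambda M$ and $\ha(\tau)$ on $I\times\Lambda M$, twisted by the orientation bundle. In the spin case they are the equivariant $\hat{\mathrm A}$-forms of \cite[\S5.2]{O}.

Let $\mathcal P\to M$ be a principal bundle with connection and compact structure group $\mathcal G$. Let $F$ be an even-dimensional Riemannian spin$^c$ $\mathcal G$-manifold, and put
\[
q:Z=\mathcal P\times_{\mathcal G}F\longrightarrow M .
\]
A $\mathcal G$-bundle on $F$ with invariant connection induces a bundle with connection on $Z$, denoted by the same letter. Its covariant derivative along the fibers is the given one, and in horizontal directions it is the ordinary derivative along horizontal lifts to $\mathcal P$. In particular, a Riemannian geometry on $M$ gives the \emph{split geometry} $q^*TM\oplus TF$ on $Z$. The spinors are $S_M\otimes S_F$, with Clifford multiplication $c(v)\otimes\gamma+1\otimes c(w)$, where $\gamma$ is the grading of $S_F$.

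We need two instances.

\emph{Flag bundles.} Take $\mathcal G=\mathrm U(r)$ and $F=\mathrm U(r)/\mathbb T$, where $\mathbb T$ is the diagonal torus, with an invariant K\"ahler structure. The Dirac operator of $F$ has index $1\in R(\mathcal G)$.

\emph{Thom classes.} Take $\mathcal G=\mathrm{Spin}^c(2k)$ and $F=\R^{2k}$, so that $Z$ is the total space of a spin$^c$ vector bundle $\nu$. Fix an invariant Hermitian cycle $U$ on $\R^{2k}$ that represents the Thom class and has trivial odd part. If $M$ is closed, a graded $A$-bundle $E$ with connection on $M$ gives a cycle $U_\nu\otimes E$ on $\nu$. Regard a large ball of $\R^{2k}$ as a flat piece of $S^{2k}$, for some invariant metric. Then $U$ extends to a graded bundle on $S^{2k}$ whose two parts are isomorphic outside the ball. The Dirac operator twisted by this bundle has index $1\in R(\mathcal G)$ \cite{AS}; this fixes our convention for the Thom class. For $k=0$ we put $U=1$.

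\subsection{Direct images}

An \emph{abelian gerbe} is an orbifold $N$ with a map to a closed manifold $N_0$ that is locally of the form $O\times[\pt/G]\to O$, with $G$ finite abelian. If $E$ is an $A$-bundle with connection on $N$, its invariant part $E^G$ is an $A$-bundle with connection on $N_0$.

\begin{lem}\label{lem:thom}
Let $W$ be a complex vector bundle over an abelian gerbe $N$. Then multiplication by $U_W$ is an isomorphism $K^\bullet(N;A)\to K^\bullet_c(W;A)$.
\end{lem}

\begin{proof}
By the Mayer--Vietoris sequences of a good cover of $N_0$, we may assume that $N=[\pt/G]$. Then $W$ is a sum of one-dimensional representations $L$, and it suffices to treat $Y\times L\to Y$ for a representation $Y$. Induction over equivariant cells reduces this to the case in which $Y$ is a point and $G$ is replaced by a subgroup.

Consider the product map
\[
K^\bullet_c(\,\cdot\,;\C)\otimes K_\bullet(A)\longrightarrow K^\bullet_c(\,\cdot\,;A).
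\]
It is an isomorphism for $[\pt/G]$, where both sides are $R(G)\otimes K_\bullet(A)$. By Bott periodicity, it is also an isomorphism for
\[
[(L\setminus0)/G]\cong\R\times S^1\times[\pt/G'],
\]
where $G'$ is the kernel of the action on $L$. The six-term sequence of the pair $(L,0)$ with coefficients in $\C$ consists of free abelian groups, so it stays exact after tensoring with $K_\bullet(A)$. By the Five Lemma, the product map is an isomorphism for $[L/G]$. The lemma now follows from the classical Thom isomorphism \cite{Se}.
\end{proof}

Let $Z$ be a closed orbifold and $N$ an abelian gerbe, both odd-dimensional and with Riemannian geometries. Let $W\to N$ be a Hermitian vector bundle with unitary connection, and give its total space the split geometry. Suppose that $j:Z\to W$ is an embedding, bijective on isotropy groups.

The normal bundle $\nu$ has even rank. Give it the spin$^c$ structure for which $TZ\oplus\nu\cong j^*TW$, choose a connection, and identify $\nu$ with a tubular neighborhood. Choose a path $\tau$ from the geometry that $\nu$ inherits from $W$ to its split geometry over $Z$.

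Let $E$ be a graded $A$-bundle with connection on $Z$. By Lemma~\ref{lem:thom} and (\ref{eq:exact}), there are a graded $A$-bundle $E'$ with connection on $N$ and a form $\eta$ such that
\begin{equation}\label{eq:image}
[U_\nu\otimes E]=[U_W\otimes E']+a(\eta)\qquad\text{in }\cK^0_c(W;A).
\end{equation}

\begin{defn}
A \emph{direct image} of $E$ under $j$ is a pair $(E',b)$, where $E'$ and $\eta$ satisfy (\ref{eq:image}) and
\[
b=\int_{\Lambda W}\ha(W)\wedge\eta+\int_{I\times\Lambda\nu}\ha(\tau)\wedge\ch(U_\nu\otimes E)\in\bar A .
\]
\end{defn}

\subsection{The pushforward map}

Let $M$ be a closed odd-dimensional orbifold with a Riemannian geometry. We give $S^1$ its bounding spin structure.

\begin{defn}
A \emph{differential orientation} of $M$ consists of:
\begin{enumerate}
\item the flag bundle $q:Z\to M$ of a Hermitian vector bundle with unitary connection;
\item an odd-dimensional abelian gerbe $N\to N_0$, with a Riemannian geometry pulled back from $N_0$, and an embedding $j_1$ of $Z$ in a Hermitian vector bundle over $N$;
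\item an embedding $j_2$ of $N_0$ in a trivial bundle $S^1\times\C^l\to S^1$.
\end{enumerate}
\end{defn}

If $M$ is a manifold, one may take $Z=N=N_0=M$, so that only the last embedding remains.

\begin{prop}
Differential orientations exist.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the unitary frame bundle of $\mathcal R$, and let $r$ be the rank of $\mathcal R$. Then $\mathcal P$ is a closed manifold, and the flag bundle of $\mathcal R$ is $Z=[\mathcal P/\mathbb T]$.

Let $\ell$ be a common multiple of the orders of the stabilizers of $\mathbb T$ on $\mathcal P$. The character $t\mapsto t_j^\ell$ is trivial on these stabilizers. By the slice theorem, each orbit therefore admits a smooth function on $\mathcal P$ that transforms by this character and does not vanish on the orbit. By compactness, finitely many such functions have no common zero. We obtain an equivariant map
\[
\mathcal P\longrightarrow\Sigma=(S^{2k+1})^r,
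\]
where $t$ acts on the $j$th sphere by $t_j^\ell$. Now
\[
N=S^1\times[\Sigma/\mathbb T]\longrightarrow N_0=S^1\times(\C\mathbb P^k)^r
\]
is an abelian gerbe with group $(\Z/\ell)^r$, and $N_0$ is spin$^c$.

By the Mostow--Palais theorem, $\mathcal P$ embeds equivariantly in a complex representation $W_0$ of $\mathbb T$. Hence $Z$ embeds in the vector bundle $S^1\times[(\Sigma\times W_0)/\mathbb T]$ over $N$. Whitney's theorem provides $j_2$.
\end{proof}

Fix a differential orientation, and let $E$ be a graded $A$-bundle with connection on $M$. Let $\fs$ be the split geometry of $Z$, and set
\[
b_0=\int_{I\times\Lambda Z}\ha(\tau_\fs)\wedge\ch(q^*E).
\]
Give $Z$ the Riemannian geometry $\fs'$. Let $(E_1,b_1)$ be a direct image of $q^*E$ under $j_1$, and let $(E_2,b_2)$ be a direct image of $E_1^G$ under $j_2$. The bundles $E_2^\pm$ lie over the circle, so they have holonomies.

\begin{defn}\label{defn:push}
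The \emph{pushforward} of $x=[E]+a(\eta)\in\cK^0(M;A)$ is
\[
\wp(x)=[\hol E_2^+]-[\hol E_2^-]+a\left(b_0+b_1+b_2+\int_{\Lambda M}\ha(M)\wedge\eta\right).
\]
For $M=[X/\Gamma]$, we define $\wp_\Gamma$ as the composition of (\ref{eq:mish}) with $\wp$.
\end{defn}

Theorem~\ref{thm:main} will be proved for every set of choices in this construction. It will follow that $\wp(x)$ does not depend on them.

\section{The reduced eta invariant}

In this section all orbifolds are closed and all operators are $A$-linear.

\subsection{Determinants}

Let $V$ be a Hermitian vector bundle with a self-adjoint first-order elliptic operator $D_0$. For $k\in\Z$, let $H^k_A$ be the completed projective tensor product of the Sobolev space $H^k(V)$ with $A$. Expansion in eigensections of $D_0$ identifies the smooth sections of $V\otimes A$ with the rapidly decreasing sequences in $A$, and with $\bigcap_kH^k_A$.

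In the same way, a smooth section of $\operatorname{Hom}(V,V')\otimes A$ is a series $\sum\omega_j\otimes a_j$ that converges absolutely in each $C^k$ norm. It therefore acts boundedly on each $H_A^k$. It follows that every $A$-bundle, being a summand of some $V\otimes A$, has well-defined Sobolev spaces.

An operator has \emph{finite order} if, for some $l$, it is bounded from $H^k_A$ to $H^{k-l}_A$ for all $k$. It is \emph{smoothing} if it is bounded from $H_A^{-k}$ to $H_A^k$ for all $k$. The smoothing operators are those with smooth kernels or, equivalently, those with rapidly decreasing matrices in the eigenbasis. They form a Fr\'echet algebra $\mathcal S$.

The trace $\Tr:\mathcal S\to\bar A$ is the sum of the diagonal entries, and also the integral of the pointwise trace of the kernel. It satisfies $\Tr(LK)=\Tr(KL)$ when $L$ has finite order and $K$ is smoothing. If $K\in\mathcal S$ and $1+K$ is invertible on $H^0_A$, then
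\[
(1+K)^{-1}=1-K+K(1+K)^{-1}K\in1+\mathcal S .
\]
So the group $(1+\mathcal S)^\times$ is open in $1+\mathcal S$. We define $\Delta$ on its paths as before.

Let $p_N$ be the projection onto the first $N$ eigensections. For $u\in(1+\mathcal S)^\times$, the finite matrices $u_N=1+p_N(u-1)p_N$ converge to $u$. For large $N$, put
\[
\det u=[u_N]+a\big(\Delta(\text{the segment from $u_N$ to $u$})\big)\in\cK^{-1}(\pt;A).
\]
This is independent of $N$, because $\Tr(u^{-1}du)$ is closed. An operator on a summand of $V\otimes A$ is first extended by the identity.

\begin{lem}\label{lem:det}
The determinant has the following properties.
\begin{enumerate}
\item For a smooth path in $(1+\mathcal S)^\times$, we have $\det u_1-\det u_0=a(\Delta(u_\bullet))$.
\item $\det(uv)=\det u+\det v$.
\item Let $L$ be an operator of finite order between two $A$-bundles, possibly over different orbifolds, and let $K$ be a smoothing operator in the opposite direction. If $1+LK$ is invertible, then $\det(1+LK)=\det(1+KL)$.
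\end{enumerate}
\end{lem}

\begin{proof}
For large $N$, a given path is homotopic with fixed ends to its truncation together with the two segments. This gives (1). For (2), apply (1) to the product of the segments from $u_N$ to $u$ and from $v_N$ to $v$.

For finite matrices, (3) is a standard identity in algebraic $K_1$. In general, let $(L_s,K_s)$ be the segment from the truncations of $(L,K)$ to $(L,K)$. For large $N$, the products $L_sK_s$ and $K_sL_s$ stay close to $LK$ and $KL$ in $\mathcal S$. The paths $1+L_sK_s$ and $1+K_sL_s$ have the same $\Delta$, by cyclicity of the trace and the identity $K(1+LK)^{-1}=(1+KL)^{-1}K$. Now apply (1).
\end{proof}

By (3), the determinant depends neither on $D_0$ nor on the embedding of the $A$-bundle in $V\otimes A$.

\subsection{Functions of Dirac operators}

Let $S$ be a Hermitian Clifford module bundle and $E$ an $A$-bundle. An operator $D$ on $S\otimes E$ is \emph{of Dirac type} if it is a first-order differential operator whose symbol is Clifford multiplication. After adding such an operator for a complement of $E$, we have
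\[
D=D_0\otimes1+B,
\]
where $D_0$ is an ordinary self-adjoint operator of Dirac type and $B$ is a bundle endomorphism.

On each $H^k_A$, the operator $D$ is a bounded perturbation of the generator of an isometric group. So the Dyson series defines the solution operator $e^{irD}$ of the wave equation, with norm $O(e^{c_k|r|})$. Each term of the series has propagation at most $|r|$, hence so has $e^{irD}$.

Let $\mathcal F$ be the algebra of entire functions that decrease rapidly in every horizontal strip. The Fourier transform of $f\in\mathcal F$ decreases faster than every exponential, as do its derivatives. Following \cite{CGT}, put
\[
f(D)=\frac1{2\pi}\int\hat f(r)e^{irD}\,dr .
\]
The usual arguments give the next four facts. None of them uses an inner product on $E$.

\medskip\noindent\textbf{(F1)} The map $f\mapsto f(D)$ is multiplicative, and $Df(D)=(\lambda f)(D)$. The operator $f(D)$ is also given by Cauchy's integral over the boundary of a wide horizontal strip. For $\mu$ large, depending on $k$, the resolvent $(D-i\mu)^{-1}$ is given by a Neumann series and gains one derivative, and
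\[
f(D)=(D-i\mu)^{-k}\,\big((\lambda-i\mu)^{2k}f\big)(D)\,(D-i\mu)^{-k}.
\]
Hence $f(D)\in\mathcal S$, and its seminorms are bounded in terms of the norms of the operators $(\lambda^jf)(D)$ on $H^0_A$.

\medskip\noindent\textbf{(F2)} As $t\to0$, each seminorm of $f(tD)$ grows at most like a power of $t^{-1}$. Multiplying the Fourier transform of $f(t\lambda)$ by a fixed cutoff, equal to $1$ near $0$ and supported in $(-\delta,\delta)$, changes $f(tD)$ by $O(t^\infty)$ in $\mathcal S$. The resulting \emph{$\delta$-truncation} has propagation less than $\delta$. By uniqueness for the wave equation, its effect on a section depends only on $D$ within distance $\delta$ of the support.

\medskip\noindent\textbf{(F3)} If $D_s$ is a smooth family, then $f(D_s)$ is smooth in $\mathcal S$, by Duhamel's formula and (F1). For $h\in\C+\mathcal F$, we have
\[
\Tr\big(h(D_s)\,\partial_sf(D_s)\big)=\Tr\big(\dot D_s\,(hf')(D_s)\big).
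\]

\medskip\noindent\textbf{(F4)} If $Q$ is a differential operator, there is an expansion in integer powers of $t$,
\[
\Tr\big(Qe^{-t^2D^2}\big)\sim\sum_{k\ge k_0}t^k\int_{\Lambda M}\lambda_k\,d\mathrm{vol}\qquad(t\to0),
\]
locally uniformly in smooth parameters. The function $\lambda_k$ is local and natural. At $x\in O^g$, take coordinates and a trivialization in which $g$ acts linearly. Then $\lambda_k(x)$ is the trace of a noncommutative polynomial in $g$ and the Taylor coefficients at $x$ of the metric, of $D$ and of $Q$. This polynomial depends on $dg$ and on the value of the metric at $x$, but not on $A$.

Indeed, the construction of the heat kernel in \cite[Chapter 2]{BGV} consists of solving linear differential equations along geodesics and summing a Volterra series. Both steps are valid over a Banach algebra. One then integrates in the directions normal to $O^g$, as in \cite[Chapter 6]{BGV}.

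\subsection{The analytic formula}

Define
\[
\theta(\lambda)=\frac1{\sqrt\pi}\int_\lambda^\infty e^{-r^2}dr,\qquad u(\lambda)=e^{2\pi i\theta(\lambda)}.
\]
Then $u^{\pm1}\in1+\mathcal F$ and $u(-\lambda)=u(\lambda)^{-1}$. Let $\LIM$ denote the constant term of an expansion in powers of $t$ and $\log t$.

\begin{defn}\label{defn:xi}
The \emph{reduced eta invariant} of an operator of Dirac type is
\[
\xi(D)=\det u(t_0D)+a\left(\frac1{\sqrt\pi}\LIM_{t\to0}\int_t^{t_0}\Tr\big(De^{-r^2D^2}\big)\,dr\right)\in\cK^{-1}(\pt;A),
\]
where $t_0>0$. In the situation of Subsection~\ref{sec:special}, we put $\xi_\Gamma(D_V)=\xi(D_{V\otimes\mathcal L})$.
\end{defn}

This is independent of $t_0$, by Lemma~\ref{lem:det} and the identity
\begin{equation}\label{eq:dt}
\frac1{2\pi i}\,u(tD)^{-1}\partial_tu(tD)=-\frac1{\sqrt\pi}\,De^{-t^2D^2}.
\end{equation}
No limit as $t\to\infty$ is taken, which is why no spectral hypothesis is needed. The invariant is additive, and $\xi(-D)=-\xi(D)$. For a self-adjoint operator over a $C^*$-algebra, its image in $K_1(A)$ is the class of $u(D)$, which is the usual index up to a sign convention.

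If $A=\C$ and $D$ is self-adjoint, then
\[
\det u(t_0D)=\frac12\dim\ker D+\frac1{\sqrt\pi}\int_{t_0}^\infty\Tr\big(De^{-r^2D^2}\big)\,dr\pmod\Z .
\]
So for the Dirac operator of a unitary connection, $\xi(D)$ is the classical invariant $\frac12(\eta(D)+\dim\ker D)$ modulo $\Z$.

\begin{thm}\label{thm:main}
Let $A$ be a unital Banach algebra, $M$ a closed odd-dimensional Riemannian spin$^c$ orbifold, and $E$ an $A$-bundle with connection on $M$. Then, for all choices in Definition~\ref{defn:push},
\[
\wp([E])=\xi(D_E)\qquad\text{in }\cK^{-1}(\pt;A).
\]
In particular, let a discrete group $\Gamma$ act properly and cocompactly on an odd-dimensional Riemannian spin$^c$ manifold $X$, preserving the geometry. Let $V$ be an equivariant vector bundle with invariant connection $\nabla$. Then
\[
\wp_\Gamma(V,\nabla,0)=\xi_\Gamma(D_V)
\]
for every homomorphism $\Gamma\to A^\times$.
\end{thm}

\section{Proof of the analytic formula}

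We follow $\xi$ through each step in the construction of $\wp$. The starting point is that its variation is local.

\begin{lem}\label{lem:var}
For a smooth family of operators of Dirac type,
\[
\xi(D_1)-\xi(D_0)=a\left(\int_0^1\upsilon_s\,ds\right),\qquad
\upsilon_s=-\frac1{\sqrt\pi}\LIM_{t\to0}\,t\Tr\big(\dot D_se^{-t^2D_s^2}\big).
\]
\end{lem}

\begin{proof}
By (F3),
\begin{align*}
\frac1{2\pi i}\Tr\big(u(t_0D_s)^{-1}\partial_su(t_0D_s)\big)&=-\frac{t_0}{\sqrt\pi}\Tr\big(\dot D_se^{-t_0^2D_s^2}\big),\\
\partial_s\Tr\big(D_se^{-r^2D_s^2}\big)&=\partial_r\Big(r\Tr\big(\dot D_se^{-r^2D_s^2}\big)\Big).
\end{align*}
Integrate over $s$ and substitute in Definition~\ref{defn:xi}. The terms at $t_0$ cancel.
\end{proof}

\subsection{A vanishing lemma}\label{sec:parity}

Let $M$ be closed and of odd dimension $n$, with a Riemannian geometry whose metric is $\sg$. We allow as further data an $A$-bundle and a principal bundle, both with connection.

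At $x\in O^g$, choose coordinates centered at $x$ in which $g$ acts linearly and $\sg_{ij}=\delta_{ij}+O(|x|^2)$. The fixed subspace is $\R^m\subset\R^n$, and $m$ is odd because $g$ preserves the orientation. Trivialize the two bundles and the determinant line so that $g$ acts by constants and the connection forms vanish at the origin. Geodesic coordinates and radial parallel transport have these properties. Trivialize the spinors by means of the frame $(\sg^{-1/2})_{ij}\partial_j$.

Fix the constants by which $g$ acts. The Taylor coefficients of all $g$-invariant data with these normalizations form a vector space $\mathcal J$, on which $\mathrm O(m)$ acts by pullback. A \emph{local invariant} is a natural $\bar A$-valued function on $\Lambda M$ that is given at each point by a continuous polynomial in finitely many components of $\mathcal J$. We call it \emph{odd} if this polynomial changes sign under every reflection in $\mathrm O(m)$.

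\begin{lem}\label{lem:parity}
Let $\lambda$ be an odd local invariant. If $\sg$ is replaced by $\varepsilon^{-2}\sg$ and the connections are kept fixed, then $\int_{\Lambda M}\lambda\,d\mathrm{vol}$ is a polynomial in $\varepsilon$ without constant term.
\end{lem}

\begin{proof}
Give weight $j$ to a Taylor coefficient of order $j$ of the metric, and weight $j+1$ to one of a connection form. By our normalizations, every variable has weight at least $2$. The rescaling multiplies a term of weight $w$ by $\varepsilon^w$ and the volume element by $\varepsilon^{-m}$. So we must show that the terms of weight $w\le m$ vanish.

The space $\mathcal J$ is a direct sum of spaces
\[
\mathrm{Sym}^a(\R^m)\otimes\mathrm{Sym}^b(\R^m)\otimes Y,
\]
each of a single weight, where $\mathrm O(m)$ acts trivially on $Y$. The first factor holds the tangential tensor indices and the second the tangential derivatives. Invariance under $g$ is a condition on $Y$ alone.

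Take a multihomogeneous component of $\lambda$ of degree $p$ and weight $w\le m$. Then $2p\le m$, and so $2p<m$ because $m$ is odd. Its polarization is a $p$-linear map that changes sign under reflections. Evaluate it on $p$ elements of the form $v^a\otimes v'^{\,b}\otimes y$. These involve at most $2p$ vectors of $\R^m$, so some reflection fixes all of them, and the value is zero. Such elements span each summand, so the component vanishes.
\end{proof}

Odd invariants arise as follows. Let $\rho$ be the reflection in a unit vector $e\in\R^m$. Then
\[
c(e)c(v)c(e)^{-1}=-c(\rho v),
\]
and $c(e)$ commutes with $g$. Hence $c(e)\rho^*$ commutes with $g$ and conjugates the Dirac operator of given data to \emph{minus} the Dirac operator of the reflected data. The coefficients $\lambda_k$ of $\Tr(D_Ee^{-t^2D_E^2})$ are therefore odd. This extends the regularity theorem of \cite{BF} and \cite{Z} to our setting.

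\begin{cor}\label{cor:regular}
The function $\Tr(D_Ee^{-t^2D_E^2})$ is bounded as $t\to0$. Consequently $\xi(\varepsilon D_E)=\xi(D_E)$ for all $\varepsilon>0$.
\end{cor}

\begin{proof}
The rescaling replaces $D_E$ by $\varepsilon D_E$, so it multiplies the coefficient of $t^k$ by $\varepsilon^{k+1}$. By Lemma~\ref{lem:parity}, this coefficient vanishes for $k\le-1$. The integral in Definition~\ref{defn:xi} thus converges at $0$, and a change of variable gives the second statement.
\end{proof}

\subsection{Variation of the geometry}

We shall use the following \emph{doubling} construction. Let $C$ be a compact subset of an orbifold $O$. Choose a proper smooth function $f:O\to[0,\infty)$ that vanishes near $C$ and has $1$ as a regular value. Then
\[
\hat O=\{(s,x)\in\R\times O:s^2+f(x)=1\}
\]
is a closed orbifold, and it contains a neighborhood of $C$ at $s=1$. Bundles on $O$ pull back to $\hat O$. Since $\hat O$ is a two-sided hypersurface in $\R\times O$, a geometry on $O$ extends from a neighborhood of $C$ to $\hat O$.

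For any geometry $\fs$ on a closed orbifold $M$, define
\[
\xi_\fs(E)=\xi(D_E)+a\left(\int_{I\times\Lambda M}\ha(\tau_\fs)\wedge\ch(E)\right),
\]
where $D_E$ is formed with the Riemannian geometry $\fs'$.

\begin{prop}\label{prop:var}
Let $M$ be closed, let $\tau$ be a path of geometries from $\fs_0$ to $\fs_1$, and let $E$ be an $A$-bundle with connection on $I\times M$. Then
\[
\xi_{\fs_1}(E_1)-\xi_{\fs_0}(E_0)=a\left(\int_{I\times\Lambda M}\ha(\tau)\wedge\ch(E)\right).
\]
\end{prop}

\begin{proof}
By Stokes' Theorem on $I^2\times\Lambda M$, we may assume that every geometry in the path is Riemannian. Trivialize $T$ and $E$ along $I$ by parallel transport. By Lemma~\ref{lem:var}, it suffices to show that
\[
\Theta=\upsilon_s-\int_{\Lambda M}\iota_{\partial_s}\big(\ha(\tau)\wedge\ch(E)\big)
\]
vanishes for each $s$.

By (F4), $\Theta$ is the integral of a local expression. This expression is linear in the first variation of the data, namely of the isomorphism $TM\cong T$, the connection on the determinant line and the connection on $E$. Using a partition of unity, we may assume that the variation has compact support in a chart $[O/G]$. There we write $E=O\times P$, with connection $d+\omega$.

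Suppose first that $A=\C$ and that the connections are unitary. By doubling, we may replace $M$ by $[Y/G]$, where $Y$ is a closed $G$-manifold. Donnelly's theorem (\cite{D}, cf.\ \cite[Lemma 6.2]{O}), applied to the cylinder $[s_0,s_1]\times Y$, states that
\[
g\longmapsto\xi_g(D_{s_1})-\xi_g(D_{s_0})-\int_{[s_0,s_1]\times Y^g}\ha_g(\tau)\wedge\ch_g(E)
\]
is a virtual character of $G$. Here $\xi_g$ is the classical equivariant reduced eta invariant. To apply the theorem, we make the path constant near its ends; by Stokes' Theorem, we may then use the connection of $\tau$ in place of the Levi-Civita connection of the cylinder. Averaging over $G$ and using Lemma~\ref{lem:var} gives $\int_{s_0}^{s_1}\Theta\,ds\in\Z$ for all $s_0,s_1$. So $\Theta=0$ in this case.

Now let $A$ be arbitrary. Fix the geometry and its variation, and regard $\Theta$ as a continuous polynomial in $y=(\omega,\dot\omega)$. Decompose $P=\bigoplus_\chi W_\chi\otimes P_\chi$, where the $W_\chi$ are the irreducible representations of $G$. At $y=0$, each summand comes from the case just treated by a change of coefficients, so $\Theta=0$. Since $\Theta$ is additive, we may add a summand with $y=0$ and assume that $P=W\otimes A$, where $W$ is a unitary representation of $G$.

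Let $\mathcal Y$ be the space of pairs of invariant $\End(W)$-valued one-forms on $O$, the second with compact support. For $y=\sum y_j\otimes a_j\in\mathcal Y\otimes A$, fact (F4) gives a finite sum
\[
\Theta(y)=\sum_{p\ge1}\ \sum_{j_1,\dots,j_p}\Phi_p(y_{j_1},\dots,y_{j_p})\,\Tr(a_{j_1}\cdots a_{j_p}).
\]
The $\Phi_p$ are complex multilinear forms that do not depend on $A$, and we may take them to be cyclically symmetric.

Take $A=M_p(\C)$. By the first case, $\Theta(y)$ vanishes for skew-Hermitian $y$. Being a complex polynomial, it vanishes for all $y$. Put $y=\sum_{j\in\Z/p}z_jy_j\otimes e_{j,j+1}$, where $z_j\in\C$ and the $e_{j,k}$ are the matrix units. The coefficient of $z_1\cdots z_p$ in $\Theta(y)$ is $p\,\Phi_p(y_1,\dots,y_p)$. Hence every $\Phi_p$ is zero. So $\Theta$ vanishes on $\mathcal Y\otimes A$ for every $A$, and by density it vanishes identically.
\end{proof}

\subsection{Excision}

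Let $x=(C,O,E,\sigma)$ be a cycle on an odd-dimensional orbifold $M$ with geometry $\fs$. A \emph{closure} of $x$ is a closed orbifold $\hat M$ with a geometry $\hat\fs$ and a graded $A$-bundle $\hat E$ with connection. We require that these data agree with the given ones on a neighborhood of $C$, and that $\sigma$ extend to a parallel isomorphism over $\hat M\setminus C$.

Closures exist. Double $O$, pull back $E^-$ to obtain $\hat E^-$, and form $\hat E^+$ by gluing $E^+$ near $C$ to $\hat E^-$ by means of $\sigma$.

\begin{prop}\label{prop:exc}
The element $\xi_\fs(x)=\xi_{\hat\fs}(\hat E^+)-\xi_{\hat\fs}(\hat E^-)$ does not depend on the closure.
\end{prop}

\begin{proof}
The term involving $\tau_{\hat\fs}$ depends only on the data near $C$, so we may assume that the geometries are Riemannian. Take two closures, and shrink $O$ so that both agree with $x$ on $O$. We make the following construction in each of them.

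Choose a smooth function $\psi$ that vanishes near $C$ and equals $\pi/2$ outside a compact set $C'\subset O$. Let $D^\pm$ be the Dirac operators of $\hat E^\pm$. On sections twisted by $\hat E^+\oplus\hat E^-$, define
\[
R=\begin{pmatrix}\cos\psi&-\sigma^{-1}\sin\psi\\ \sigma\sin\psi&\cos\psi\end{pmatrix},\qquad
w_t=\begin{pmatrix}u(tD^+)&0\\0&1\end{pmatrix}R\begin{pmatrix}1&0\\0&u(tD^-)^{-1}\end{pmatrix}R^{-1}.
\]
By Lemma~\ref{lem:det} and Corollary~\ref{cor:regular},
\begin{equation}\label{eq:w}
\xi(D^+)-\xi(D^-)=\det w_t+a(O(t)).
\end{equation}
Here and below, the error terms are continuous in $t$.

Let $\phi\in C_c^\infty(O)$ equal $1$ near $C'$. Let $w'_t$ be obtained from $w_t$ by replacing $u(tD^+)-1$ and $u(tD^-)^{-1}-1$ with their $\delta$-truncations, and put
\[
v_t=1+\phi(w'_t-1)\phi .
\]
If $\delta$ is small, then $v_t-1$ has the same kernel in both closures, compactly supported in $O\times O$. Apply Lemma~\ref{lem:det}(3), taking for $L$ multiplication by a cutoff in $O$ that equals $1$ on the support of $\phi$. This shows that $\det v_t$ is the same in both closures, whenever it is defined.

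Outside $C'$, conjugation by $R$ exchanges the two summands by means of $\sigma$, and $\sigma$ intertwines $D^+$ with $D^-$. So, for small $\delta$, near the support of $1-\phi$ the operator $w'_t$ is the product of the truncations of $u(tD^+)$ and $u(tD^+)^{-1}$, extended by the identity on the second summand. By (F2), this product is $1+O(t^\infty)$. It follows that $(1-\phi)(w'_t-1)$ and $(w'_t-1)(1-\phi)$ are $O(t^\infty)$, and hence that $v_t=w_t+O(t^\infty)$.

The seminorms of $w_t^{-1}-1$ grow at most polynomially in $t^{-1}$, so $w_t^{-1}v_t=1+O(t^\infty)$. For small $t$, the operator $v_t$ is therefore invertible, and
\[
\det v_t=\det w_t+a(O(t^\infty)).
\]
By (\ref{eq:w}), the values given by the two closures differ by $a(O(t))$ for all small $t$. They are equal by Lemma~\ref{lem:limit}.
\end{proof}

\begin{cor}\label{cor:hom}
Put $\xi_\fs(a(\eta))=a\left(\int_{\Lambda M}\ha(\fs)\wedge\eta\right)$. Then $\xi_\fs$ is a homomorphism
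\[
\cK^0_c(M;A)\longrightarrow\cK^{-1}(\pt;A)
\]
which commutes with extension by zero. For a cycle $x$ and a path $\tau$ from $\fs_0$ to $\fs_1$,
\[
\xi_{\fs_1}(x)-\xi_{\fs_0}(x)=a\left(\int_{I\times\Lambda M}\ha(\tau)\wedge\ch(x)\right).
\]
\end{cor}

\begin{proof}
Compatibility with extension by zero, and with relations (1) and (2) of Definition~\ref{defn:K}, follows from Proposition~\ref{prop:exc}. The construction of a closure applies equally to a path of cycles or of geometries. Relation (3) and the last formula then follow from Proposition~\ref{prop:var}.
\end{proof}

\subsection{A Fubini theorem}

\begin{prop}\label{prop:fubini}
Let $M$ be closed, with a Riemannian geometry. Let $q:Z=\mathcal P\times_{\mathcal G}F\to M$ be as in Subsection~\ref{sec:char}, with $F$ closed, and let $\fs$ be the split geometry. Let $\beta$ be a graded Hermitian $\mathcal G$-bundle on $F$, with invariant unitary connection, whose Dirac operator has index $1\in R(\mathcal G)$. Then, for every $A$-bundle $E$ with connection on $M$,
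\[
\xi_\fs(\beta\otimes q^*E)=\xi(D_E).
\]
\end{prop}

\begin{proof}
Let $\beta$ first be any ungraded Hermitian $\mathcal G$-bundle with invariant unitary connection. The kernel of its Dirac operator on $F$ is a graded representation of $\mathcal G$. Let $\mathcal V$ be the associated graded bundle on $M$. We shall prove that
\begin{equation}\label{eq:fub}
\xi_\fs(\beta\otimes q^*E)=\xi(D_{\mathcal V^+\otimes E})-\xi(D_{\mathcal V^-\otimes E}).
\end{equation}
The right side depends only on the index in $R(\mathcal G)$, and does so additively. The proposition follows by applying (\ref{eq:fub}) to $\beta^+$ and $\beta^-$.

Sections of the twisted spinor bundle on $Z$ are the sections over $M$ of
\[
S_M\otimes E\otimes\big(\mathcal P\times_{\mathcal G}C^\infty(F;S_F\otimes\beta)\big).
\]
Let $D_v$ be the Dirac operator along the fibers, and let $D_h=\sum_i(c(e_i)\otimes\gamma)\nabla_{e_i}$, where $(e_i)$ is an orthonormal frame of $M$. The operator $D_v$ is $\mathcal G$-invariant, hence parallel, and it anticommutes with $\gamma$. So $D_v$ and $D_h$ anticommute.

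Now replace the metric $\sg$ of $M$ by $\varepsilon^{-2}\sg$. The fibers of $Z$ are totally geodesic. Hence, in orthonormal frames, the Levi-Civita connection of $Z$ differs from the split connection only by terms that are linear in the curvature of $\mathcal P$, and these are $O(\varepsilon)$. The Dirac operators of the split connection and of the Levi-Civita connection are the members $s=0$ and $s=1$ of a family
\[
D_{\varepsilon,s}=D_v+\varepsilon D_h+s\varepsilon^2Q,
\]
where $Q$ is a bundle endomorphism independent of $\varepsilon$ (cf.\ \cite[\S4]{BC}).

\medskip\noindent\emph{Step 1: removing the curvature term.} The split geometries for different $\varepsilon$ consist of the same bundle with connection, identified with $TZ$ in different ways. By Proposition~\ref{prop:var}, they give the same invariant. Therefore
\[
\xi_\fs(\beta\otimes q^*E)=\xi(D_{\varepsilon,1})+a(O(\varepsilon)).
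\]
By Lemma~\ref{lem:var}, we have $\xi(D_{\varepsilon,1})-\xi(D_{\varepsilon,0})=a(z(\varepsilon))$, where
\[
z(\varepsilon)=-\frac1{\sqrt\pi}\int_0^1\LIM_{t\to0}\,t\Tr\big(\varepsilon^2Q\,e^{-t^2D_{\varepsilon,s}^2}\big)\,ds .
\]
We claim that $z(\varepsilon)$ is the integral over $\Lambda M$ of an odd local invariant, evaluated for the metric $\varepsilon^{-2}\sg$.

The operators $D_{\varepsilon,s}$ and $\varepsilon^2Q$ are the operators $D_{1,s}$ and $Q$ of that metric, so it is enough to consider $\varepsilon=1$. In the coordinates of Subsection~\ref{sec:parity}, $Z$ is locally $O\times F$, and $g$ acts on $F$ by a fixed element of $\mathcal G$. Along $\{0\}\times F$ the metric is the product metric. The Taylor coefficients there of the metric, of $D_{1,s}$ and of $Q$ are polynomials on $\mathcal J$. So, by (F4), integration over $F^g$ and over $s$ gives a local invariant.

Let $\rho$ be the reflection in a unit vector $e\in\R^m$. The operator $(c(e)\otimes\gamma)\rho^*$ commutes with $g$. It conjugates $D_{1,0}$ and $D_{1,1}$ to minus the corresponding operators of the reflected data. It therefore does the same to $Q$ and to $D_{1,s}$, and the invariant is odd. This proves the claim.

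Lemma~\ref{lem:parity} now gives $z(\varepsilon)=O(\varepsilon)$. Thus
\begin{equation}\label{eq:step1}
\xi_\fs(\beta\otimes q^*E)=\xi(D_v+\varepsilon D_h)+a(O(\varepsilon)),
\end{equation}
with an error term that is continuous in $\varepsilon$.

\medskip\noindent\emph{Step 2: the kernel of $D_v$.} Fix $\varepsilon$. Let $\Pi$ be the fiberwise orthogonal projection onto $\ker D_v$, and put $\Pi'=1-\Pi$. Define $J=\gamma\operatorname{sign}(D_v)$, with $\operatorname{sign}(0)=0$. Then $\Pi$ commutes with $D_v$ and $D_h$, while $J$ anticommutes with both, and $J^2=-\Pi'$.

Embed $E$ in a bundle $V\otimes A$ over $M$, and let $D_h^0$ be the operator $D_h$ for a unitary connection on $V$. The operators $\Pi$ and $J$ come from $L^2$-bounded operators with complex coefficients that commute with the elliptic operator $(D_v+\varepsilon D_h^0)^2$. So they are bounded on all the Sobolev spaces.

By Lemma~\ref{lem:det}, $\xi(D_v+\varepsilon D_h)$ is the sum of contributions from the images of $\Pi$ and $\Pi'$. On the image of $\Pi$, the operator is
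\[
\varepsilon D_{\mathcal V^+\otimes E}\oplus(-\varepsilon D_{\mathcal V^-\otimes E}).
\]
By Lemma~\ref{lem:det}(3) and Corollary~\ref{cor:regular}, this part contributes the right side of (\ref{eq:fub}).

\medskip\noindent\emph{Step 3: the complement.} For $r\ge1$, put $D(r)=rD_v+\varepsilon D_h$ and
\[
u_{r,t}=\Pi+\Pi'u(tD(r)).
\]
Conjugation by $J$ shows that
\[
\Tr\big(\Pi'D_ve^{-t^2D(r)^2}\big)=\Tr\big(\Pi'D_he^{-t^2D(r)^2}\big)=0 .
\]
So the image of $\Pi'$ contributes nothing to the integral in Definition~\ref{defn:xi}. Moreover, by the computation in (F3), the form $\Tr(u_{r,t}^{-1}du_{r,t})$ vanishes. Hence $\det u_{r,t}$ is independent of $r$ and $t$. We must show that it is zero.

After adding a complement of $E$, write $D(r)=(rD_v+\varepsilon D_h^0)\otimes1+B$. Here $B$ is independent of $r$ and commutes with $\Pi$. Put $b=\|B\|+1$, where the norm is taken on $H^0_A$. Since
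\[
(rD_v+\varepsilon D_h^0)^2\ge r^2D_v^2,
\]
we can fix $r$ so large that $rD_v+\varepsilon D_h^0$ has no spectrum in $(-3b,3b)$ on the image of $\Pi'$. On that image, the resolvent of $D(r)$ then has norm at most $1$ outside the interior of
\[
\Sigma=\{\lambda\in\C:|\operatorname{Re}\lambda|\ge2b,\ |\operatorname{Im}\lambda|\le b\}.
\]
So we may move the contour in (F1) to $\partial\Sigma$. There $|\operatorname{Re}\lambda|\ge2|\operatorname{Im}\lambda|$, and for each $j$ the function $\lambda^j(u(t\lambda)-1)$ tends to $0$ in $L^1(\partial\Sigma)$ as $t\to\infty$. By (F1), $u_{r,t}\to1$ in $1+\mathcal S$.

For large $t$, we thus have $\det u_{r,t}=a\left(\frac1{2\pi i}\Tr\log u_{r,t}\right)$. The function $\Tr\log u_{r,t}$ has derivative zero in $t$ and tends to zero, so it vanishes.

\medskip
Steps 2 and 3 show that $\xi(D_v+\varepsilon D_h)$ equals the right side of (\ref{eq:fub}) for every $\varepsilon$. Equation (\ref{eq:fub}) follows from (\ref{eq:step1}) and Lemma~\ref{lem:limit}.
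\end{proof}

\begin{cor}\label{cor:thom}
Let $Z$ be closed, with a Riemannian geometry, and let $E$ be a graded $A$-bundle with connection on $Z$.
\begin{enumerate}
\item If $\nu\to Z$ is a spin$^c$ bundle of even rank with connection, and $\fs$ is its split geometry, then $\xi_\fs(U_\nu\otimes E)=\xi(D_E)$.
\item If $(E',b)$ is a direct image of $E$, then $\xi(D_E)=\xi(D_{E'})+a(b)$.
\end{enumerate}
\end{cor}

\begin{proof}
The associated bundle with fiber $S^{2k}$ is a closure of $U_\nu\otimes E$, so (1) is a case of Proposition~\ref{prop:fubini}.

For (2), let $\mathfrak w$ be the split geometry of $W$. By (1) and Corollary~\ref{cor:hom},
\[
\xi(D_E)=\xi_{\mathfrak w}(U_\nu\otimes E)+a\left(\int_{I\times\Lambda\nu}\ha(\tau)\wedge\ch(U_\nu\otimes E)\right).
\]
By (\ref{eq:image}), the right side is $\xi_{\mathfrak w}(U_W\otimes E')+a(b)$. Now apply (1) to $W\to N$.
\end{proof}

\subsection{Reduction to the circle}

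\begin{lem}\label{lem:circle}
If $E$ is an $A$-bundle with connection on $S^1$, then $\xi(D_E)=[\hol E]$.
\end{lem}

\begin{proof}
Suppose first that $A=\C$ and that $E$ is a line bundle with holonomy $w\in\C^\times$. For $w=1$, the spectrum is symmetric and does not contain $0$, so $\xi=0$. For general $w$, apply Proposition~\ref{prop:var} to the connections $d-s\log w\,dx$ on $\R/\Z$. It gives $\xi=\frac1{2\pi i}\log w$, as required.

In general, $E$ is determined by its fiber $P$ and its holonomy $h$. Choose $\varrho>\max(1,\|h\|,\|h^{-1}\|)$, and let $B$ be the Banach algebra of series $\sum b_nz^n$ with $\sum|b_n|\varrho^{|n|}<\infty$. Then $z\mapsto h$ defines a change of coefficients $B\to\End_A(P)$. So it suffices to treat the $B$-bundle with fiber $B$ and holonomy $z$.

The algebra $B$ is commutative and semisimple, and its spectrum is an annulus. The Gelfand transform of a commutative Banach algebra induces an isomorphism on $K$-theory \cite{Ta}, so $K_1(B)$ is generated by $z$. By (\ref{eq:point}),
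\[
\xi(D_E)-[z]=n[z]+a(f)
\]
for some $n\in\Z$ and $f\in B$. Evaluate at a point $w$ of the annulus. By the first case, $w^ne^{2\pi if(w)}=1$ for all $w$. Hence $n=0$ and $f$ is an integer constant, so $a(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the notation of Definition~\ref{defn:push}. Proposition~\ref{prop:fubini}, applied to the flag bundle, gives
\[
\xi(D_E)=\xi_\fs(q^*E)=\xi(D_{q^*E})+a(b_0).
\]
By Corollary~\ref{cor:thom},
\[
\xi(D_{q^*E})=\xi(D_{E_1})+a(b_1),\qquad\xi(D_{E_1^G})=\xi(D_{E_2})+a(b_2).
\]
The isotropy groups of $N$ act trivially on its spinors. So the sections of $S_N\otimes E_1$ over $N$ are the sections of $S_{N_0}\otimes E_1^G$ over $N_0$, and the two Dirac operators coincide. By Lemma~\ref{lem:det}(3), $\xi(D_{E_1})=\xi(D_{E_1^G})$. Combining these equations with Lemma~\ref{lem:circle}, we obtain
\[
\xi(D_E)=[\hol E_2^+]-[\hol E_2^-]+a(b_0+b_1+b_2)=\wp([E]).
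\]
The statement for $\Gamma$ is the case $M=[X/\Gamma]$, $E=V\otimes\mathcal L$.
\end{proof}

It follows that $\wp$ coincides on all of $\cK^0(M;A)$ with the homomorphism of Corollary~\ref{cor:hom}. In particular, it is well defined and depends only on the geometry of $M$.

\section{Consequences}

\subsection{Finite groups}

Let $\Gamma$ be finite and $A=\C\Gamma$. Suppose that $X$ is spin and that the connection on $V$ is unitary. Applying each irreducible representation of $\Gamma$ shows that, under (\ref{eq:finite}), our $\xi_\Gamma(D_V)$ is the class function $g\mapsto\xi_g(D_V)$ of \cite[\S6.1]{O}.

\begin{cor}\label{cor:ortiz}
For finite $\Gamma$, the map $\wp_\Gamma$ agrees with the pushforward of \cite[\S5.4]{O}. In particular, Theorem~\ref{thm:main} contains \cite[Conjecture 6.1]{O}.
\end{cor}

\begin{proof}
Embed $X$ in an odd-dimensional spin representation $W$, with normal bundle $\nu$. Since $K^0_{\Gamma,c}(W)=0$, we have $[U_\nu\otimes V]=a(\eta)$ in $\cK^0_c([W/\Gamma];\C)$ for some form $\eta$. Let $\tau$ be a path from the flat geometry of $\nu\subset W$ to the split geometry, with connections pulled back from $X$.

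The bundle $\mathcal L$ extends over $[W/\Gamma]$. Corollaries~\ref{cor:thom}(1) and \ref{cor:hom} therefore show that $\xi_\Gamma(D_V)$ is represented by
\[
g\longmapsto\ha_g(W)\int_{W^g}\eta_g+\int_{I\times\nu^g}\ha_g(\tau)\wedge\ch_g(U_\nu\otimes V).
\]
This is Ortiz's pushforward. The first term is his integration along a representation, and the second comes from the Chern--Simons term in his differential Thom class.

He represents the Thom class by a superconnection, where we use the cycle $U_\nu$. The two differ by a transgression form constructed $\mathrm{Spin}(2k)$-equivariantly on the fiber. Its integral over the fibers of $\nu^g$ is a Chern--Weil form of odd degree, hence zero, so the result is the same.
\end{proof}

\subsection{Infinite groups}

Let $\Gamma$, $X$ and $V$ be as in Theorem~\ref{thm:main}, and put $\check x=(V,\nabla,0)$.

\begin{cor}
Let $h\in\GL(\ell^1\Gamma)$ represent $\wp_\Gamma(\check x)$. Then, for every finite-dimensional unitary representation $\pi$ of $\Gamma$,
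\[
\exp\big(2\pi i\,\xi(D_{V\otimes\pi})\big)={\det}_\C\,\pi(h),
\]
where $D_{V\otimes\pi}$ is the twisted Dirac operator on the orbifold $[X/\Gamma]$.
\end{cor}

\begin{proof}
Apply the change of coefficients $\pi$ to Theorem~\ref{thm:main}.
\end{proof}

Now suppose that $X$ is connected and that $\nabla$ is unitary. Let $k_t$ be the kernel of $D_Ve^{-t^2D_V^2}$ on $X$. Choose $\chi\in C_c^\infty(X)$ with $\sum_g\chi(gx)=1$. For a conjugacy class $\kappa$, put
\[
\eta_\kappa(D_V)=\frac2{\sqrt\pi}\int_0^\infty\sum_{g\in\kappa}\int_X\chi(x)\tr\big(g\,k_t(g^{-1}x,x)\big)\,dx\,dt .
\]
For $\kappa=\{e\}$ this is the $L^2$-eta invariant. For other classes it is a delocalized eta invariant, when it converges.

\begin{cor}
Suppose that $D_V$ is invertible on $L^2(X)$.
\begin{enumerate}
\item For $A=C^*_r\Gamma$, we have $\wp_\Gamma(\check x)=a(z)$ for an element $z\in\bar A$ whose canonical trace is $\frac12\eta_{\{e\}}(D_V)$.
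\item If $\Gamma$ has subexponential growth and $A=\ell^1\Gamma$, then
\[
\wp_\Gamma(\check x)=a\left(\frac12\sum_\kappa\eta_\kappa(D_V)\langle\kappa\rangle\right).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Write $D=D_{V\otimes\mathcal L}$. Lifting the wave equation to $X$ shows that $f(D)$ has kernel
\[
\sum_gg\,k_f(g^{-1}x,y)\otimes g,
\]
where $k_f$ is the kernel of $f(D_V)$. We claim that, in both cases, $De^{-t^2D^2}$ tends to zero exponentially in $\mathcal S$ as $t\to\infty$.

In case (1), the Sobolev inequality bounds the $C^*_r\Gamma$-norm of this kernel, and of its derivatives, by the norms of the operators $D_V^jf(D_V)$ on $L^2(X)$. The claim follows from the spectral gap.

In case (2), let $t\ge1$. Each derivative of $k_t(x,y)$ is $O(e^{-ct^2})$ by the spectral gap, and is $O(e^{-c\,d(x,y)^2/t^2})$ by finite propagation. The geometric mean of these bounds is $O(e^{-c'(t^2+d(x,y))})$ for some $c'>0$. Subexponential growth allows us to sum this over $\Gamma$, which proves the claim.

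By (\ref{eq:dt}),
\[
u(tD)=u(D)\exp\left(-2\sqrt\pi\,i\int_1^tDe^{-r^2D^2}dr\right),
\]
so $u(tD)$ converges in $1+\mathcal S$. The limit is $1$, because the kernel of $u(tD_V)-1$ on $X$ tends to zero by the spectral theorem. For large $t_0$, it follows that
\[
\det u(t_0D)=a\left(\frac1{2\pi i}\Tr\log u(t_0D)\right)=a\left(\frac1{\sqrt\pi}\int_{t_0}^\infty\Tr\big(De^{-r^2D^2}\big)\,dr\right).
\]
Thus $\xi(D)=a(z)$, where $z=\frac1{\sqrt\pi}\int_0^\infty\Tr(De^{-r^2D^2})\,dr$. Both statements now follow from Theorem~\ref{thm:main} and the formula for the kernel.
\end{proof}

\begin{rem}\label{rem:R}
Discreteness cannot be dropped from the theorem in this form. Let $\R$ act on $X=\R$ by translations, and let $A=C(\hat\R\cup\infty)$ be its $C^*$-algebra with a unit adjoined. All invariant metrics on $X$ are flat, so a pushforward that obeys the variation formula is independent of the metric. If it is also natural in the pair consisting of the group and the manifold, then the image of the trivial line bundle is fixed by the dilations of the group.

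The pointwise determinant sends this element of $\cK^{-1}(\pt;A)$ to a continuous function $\hat\R\cup\infty\to\C^\times$. That function is invariant under dilations, hence constant. But the index of $-i\,d/dx$ in $K_1(A)$ has winding number $\pm1$. So no such pushforward refines the index.
\end{rem}

\end{document}
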